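\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
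\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the non-local superposition principle]
{A short proof of the superposition principle for non-local Fokker--Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ockner, Xie and Zhang showed that, under a growth condition on the coefficients,
every probability solution of a non-local Fokker--Planck equation is the flow of
marginals of a solution to the martingale problem. We give a short self-contained
proof, which works under a weaker, integrated condition. By the Hahn--Banach theorem
a solution can be split into non-negative solutions along any finite partition of
space at any time, and repeated splitting produces the process. The coefficients are
never regularized, and no existence or uniqueness theorem for martingale problems is
used. We also show that the variant of the growth condition for symmetric jump
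kernels needs a correction, and we prove the corrected statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Write $\cP(\R^d)$ for the Borel probability measures on $\R^d$, with the weak
topology. If a random curve solves $\dot\omega_t=b_t(\omega_t)$, then its marginals
$\mu_t\in\cP(\R^d)$ solve the continuity equation
$$
\partial_t\mu_t+\operatorname{div}(b_t\mu_t)=0 .
$$
Ambrosio's superposition principle \cite{Am} is the converse: every probability
solution for which $|b_t(x)|/(1+|x|)$ is integrable arises in this way, however rough
$b$ may be.

For a diffusion operator $\tr(a_t\nabla^2)+b_t\cdot\nabla$, the corresponding
statement is that a probability solution of the Fokker--Planck equation is the flow of
marginals of a solution to the martingale problem. Figalli \cite{Fi} proved this for
bounded coefficients and Trevisan \cite{Tr} for coefficients integrable against
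$\mu_t(\dif x)\dif t$. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} weakened the
global hypothesis to
\begin{equation}\label{BRS}
\int_0^T\!\!\int_{\R^d}\frac{|a_t(x)|+|\langle x,b_t(x)\rangle|}{(1+|x|)^2}\,
\mu_t(\dif x)\dif t<\infty,\qquad T>0.
\end{equation}

For operators with jumps, special cases are due to Zhang \cite{Zh} and to Fournier and
Xu \cite{FX}. General L\'evy-type operators were treated by R\"ockner, Xie and Zhang
\cite{RXZ}, who applied their theorem to the fractional porous media equation. It has
since been used to construct Markovian projections of semimartingales with jumps
\cite{LL}. The purpose of this note is to prove it by elementary means.

\subsection{Superposition principle for non-local operators}

We keep the setting of \cite{RXZ}. Fix $\ell\in(0,1)$ and let $B_r:=\{z:|z|<r\}$. For
$(t,x)\in\R_+\times\R^d$ we are given a symmetric non-negative definite matrix
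$a_t(x)$, a vector $b_t(x)$ and a measure $\nu_{t,x}$ on $\R^d$, all Borel in $(t,x)$,
such that
$$
g_t(x):=\int_{B_\ell}|z|^2\,\nu_{t,x}(\dif z)<\infty,\qquad \nu_{t,x}(B_\ell^c)<\infty .
$$
For $f\in C_c^2(\R^d)$ put
\begin{align*}
\Theta_f(x;z)&:=f(x+z)-f(x)-\one_{|z|\le\ell}\,z\cdot\nabla f(x),\\
\sL_tf(x)&:=\tr\big(a_t(x)\nabla^2f(x)\big)+b_t(x)\cdot\nabla f(x)
+\int_{\R^d}\Theta_f(x;z)\,\nu_{t,x}(\dif z).
\end{align*}
The equation under study is
\begin{equation}\label{FPE}
\partial_t\mu_t=\sL_t^*\mu_t .
\end{equation}

\begin{definition}[Weak solution]\label{Weak}
A continuous curve $\mu:\R_+\to\cP(\R^d)$ is a weak solution of \eqref{FPE} if, for
all $R,T>0$, the function
$$
w_R(t,x):=\one_{B_{R+1}}(x)\big(|a_t(x)|+|b_t(x)|+g_t(x)+\nu_{t,x}(B_\ell^c)\big)
+\nu_{t,x}\big(B^c_{\ell\vee(|x|-R)}\big)
$$
is integrable against $\mu_t(\dif x)\dif t$ on $[0,T]\times\R^d$, and
$$
\mu_t(f)=\mu_0(f)+\int_0^t\mu_r(\sL_rf)\,\dif r,\qquad t\ge0,\ f\in C_c^2(\R^d).
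$$
\end{definition}

Let $\D$ be the Skorokhod space of c\`adl\`ag paths from $\R_+$ to $\R^d$, with
coordinate process $X$ and filtration $\cB_t:=\bigcap_{r>t}\sigma(X_u:u\le r)$.

\begin{definition}[Martingale problem]
A probability measure $\PP$ on $\D$ is a martingale solution for $\sL$ if, for each
$f\in C_c^2(\R^d)$,
$$
M^f_t:=f(X_t)-f(X_0)-\int_0^t\sL_rf(X_r)\,\dif r
$$
is a $\cB_t$-martingale under $\PP$.
\end{definition}

The growth condition of \cite{RXZ} is
\begin{equation}\label{Growth}
\Gamma:=\sup_{t,x}\left[\frac{|a_t(x)|+g_t(x)}{1+|x|^2}+\frac{|b_t(x)|}{1+|x|}
+\hbar_t(x)\right]<\infty,
\end{equation}
where
\begin{equation}\label{hbar}
\hbar_t(x):=\int_{B_\ell^c}\log\Big(1+\frac{|z|}{1+|x|}\Big)\nu_{t,x}(\dif z).
\end{equation}

\begin{theorem}[{R\"ockner, Xie and Zhang \cite[Theorem 1.5]{RXZ}}]\label{RXZ}
Let $\mu$ be a weak solution of \eqref{FPE}. If \eqref{Growth} holds, then there is a
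martingale solution $\PP$ for $\sL$ with $\PP\circ X_t^{-1}=\mu_t$ for every $t\ge0$.
\end{theorem}

We prove a stronger statement, which takes no more work. Define
\begin{align*}
\hat b_t(x)&:=b_t(x)+\int_{\ell<|z|\le1+|x|}z\,\nu_{t,x}(\dif z),\\
\Psi_t(x)&:=\frac{|a_t(x)|+|\langle x,\hat b_t(x)\rangle|}{(1+|x|)^2}
+\int_{\R^d}\Big(\frac{|z|^2}{(1+|x|)^2}\wedge1\Big)\nu_{t,x}(\dif z).
\end{align*}
Thus $\hat b$ is the drift obtained when jumps up to size $1+|x|$ are compensated.

\begin{theorem}[Superposition principle]\label{Main}
Let $\mu$ be a weak solution of \eqref{FPE} such that
\begin{equation}\label{Int}
\int_0^T\mu_t(\Psi_t)\,\dif t<\infty\qquad\text{for all }T>0.
\end{equation}
Then there is a martingale solution $\PP$ for $\sL$ with $\PP\circ X_t^{-1}=\mu_t$ for
every $t\ge0$.
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains Theorem \ref{RXZ}. Indeed, put $u:=|z|/(1+|x|)$. Since
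$u\wedge1\le\log(1+u)/\log2$,
$$
\frac{|\langle x,\hat b_t(x)-b_t(x)\rangle|}{(1+|x|)^2}
+\int_{B_\ell^c}(u^2\wedge1)\,\nu_{t,x}(\dif z)
\le2\int_{B_\ell^c}(u\wedge1)\,\nu_{t,x}(\dif z)\le3\hbar_t(x).
$$
The jumps in $B_\ell$ contribute at most $g_t(x)/(1+|x|^2)$ to $\Psi_t(x)$. Hence
$\Psi\le3\Gamma$, and \eqref{Int} holds. Note that \eqref{Int} asks for no logarithmic
moment of the large jumps, and that for $\nu=0$ it is \eqref{BRS}.
\end{remark}

For symmetric $\nu_{t,x}$, \cite{RXZ} also allows \eqref{hbar} to be replaced by
\begin{equation}\label{sym}
\hbar^{\rm sym}_t(x):=\int_{|z|>1+|x|}\log\Big(1+\frac{|z|}{1+|x|}\Big)\nu_{t,x}(\dif z).
\end{equation}
This leaves the jumps with $\ell\le|z|\le1+|x|$ uncontrolled, and read literally the
resulting statement is false.

\begin{proposition}\label{Counter}
In dimension $3$ there is a symmetric kernel $\nu$ with $g=\hbar^{\rm sym}=0$ for
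which, with $a=0$ and $b=0$, equation \eqref{FPE} has a weak solution that is not the
flow of marginals of any martingale solution.
\end{proposition}

\begin{remark}[The symmetric case]
The symmetric variant is true once the integral defining $g_t(x)$ in \eqref{Growth} is
extended to $|z|\le1+|x|$. Indeed, symmetry gives $\hat b=b$, and
$$
\int_{\R^d}(u^2\wedge1)\,\nu_{t,x}(\dif z)
\le\frac1{1+|x|^2}\int_{|z|\le1+|x|}|z|^2\,\nu_{t,x}(\dif z)
+\frac{\hbar^{\rm sym}_t(x)}{\log2}.
$$
So $\Psi$ is again bounded and Theorem \ref{Main} applies.
\end{remark}

\begin{example}
The use made of \eqref{sym} in \cite[Example 1.7]{RXZ} is unaffected. There
$\nu_{t,x}(\dif z)=\kappa_t(x,z)|z|^{-d-\alpha}\dif z$ with $\alpha\in(0,2)$, where
$\kappa$ is even in $z$ and $0\le\kappa_t(x,z)\le c(1+|x|)^\alpha$. Then $\hat b=b$,
and the substitution $z=(1+|x|)y$ bounds the integral in $\Psi$ by
$c\int(|y|^2\wedge1)|y|^{-d-\alpha}\dif y<\infty$.
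\end{example}

\subsection{The method and earlier proofs}

Suppose that the process exists. Conditioning on $\{X_s\in A\}$ then shows that
$\one_A\mu_s$ is the initial value of a non-negative solution lying below $\mu$. This
is a known consequence of the superposition principle; see \cite[Proposition 2.8]{Tr}
and \cite[Section 2.1]{BCR} for diffusions. We reverse the implication. The splitting
property is proved directly from the equation (Lemma \ref{Split}), and splitting at
successive times prescribes the finite-dimensional distributions of a process.

The proof in \cite{RXZ} follows the scheme of \cite{Fi,Tr,BRS}. It regularizes the
coefficients and identifies the regularized solution by means of Stroock's
well-posedness theorem \cite{St} and a uniqueness theorem for forward equations
\cite{HK}. It then proves tightness in $\D$ using Lyapunov functions, a stochastic
Gronwall inequality and Aldous' criterion, and passes to the limit by approximating
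the L\'evy kernel with continuous ones. None of these steps is needed here.

The work closest to ours in method is Echeverr\'ia's theorem on invariant measures
\cite{Ec}, \cite[Theorem 4.9.17]{EK}, together with its extensions to forward equations
by Bhatt and Karandikar \cite{BK}, Kurtz \cite{Ku}, and Kurtz and Stockbridge
\cite{KS}. The idea of combining a convexity inequality for the generator with the
Hahn--Banach theorem comes from there. In that approach one reduces to a stationary
problem, extends a functional of functions of two variables to obtain the kernel of a
resolvent chain, and proves convergence of the rescaled chains. Discontinuous
coefficients are accommodated through an auxiliary control variable. We extend only a
functional on $L^1$, and what we obtain is an exact solution of the original equation.
So there is no discretization error to estimate, and measurable coefficients need no
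separate treatment.

The other ingredients are also classical. Inequality \eqref{Kato} below is a form of
the $L^1$-dissipativity of a generator with respect to an infinitesimally invariant
measure, as in \cite{Sta,Eb}. Passing to the limit in discontinuous functions by
controlling the marginals is a device used in \cite{KS,Fi,Tr}. Path regularity comes
from Doob's upcrossing argument, much as in \cite[Theorem 4.3.6]{EK}. Apart from
textbook measure theory, the proof of Theorem \ref{Main} quotes only the theorems of
Hahn--Banach, Riesz and Prokhorov.

\medskip

Section \ref{S2} proves the splitting property and Section \ref{S3} constructs the
process. Section \ref{S4}, which is independent of both, proves Proposition
\ref{Counter}. Our conventions are the following.
\begin{itemize}
\item $\eta(f):=\int f\,\dif\eta$, $r^+:=\max(r,0)$ and
$\varphi_t:=\varphi(t,\cdot)$.
\item $C$ is a constant depending only on $d$ and on the cut-off function $\chi$ chosen
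below.
\item In Sections \ref{S2} and \ref{S3}, $\mu$ is a fixed weak solution satisfying
\eqref{Int}, and
$$
V_f(s,t):=\int_s^t\mu_r(|\sL_rf|)\,\dif r .
$$
\end{itemize}

\section{Proof of Theorem \ref{Main}: Splitting of solutions}\label{S2}

Choose a smooth radial function $\chi:\R^d\to[0,1]$ that equals $1$ on $B_1$ and
vanishes outside $B_2$, and set $\chi_R(x):=\chi(x/R)$ for $R\ge1$. The next lemma
collects what we need to know about $\sL$.

\begin{lemma}\label{Basic}
Let $f\in C_c^2(\R^d)$ be supported in $B_R$, and let $T>0$.
\begin{enumerate}[\rm(i)]
\item $|\sL_tf(x)|\le C\|f\|_{C^2}\,w_R(t,x)$. In particular $V_f(0,T)<\infty$.
\item If $\beta\in C^2(\R)$ is convex and $\beta(0)=0$, then
$\sL_t(\beta\circ f)\ge\beta'(f)\,\sL_tf$.
\item $V_{\chi_R}(0,T)\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The local terms vanish outside $B_R$. For $|z|<\ell$, Taylor's formula gives
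$|\Theta_f(x;z)|\le C\|f\|_{C^2}|z|^2\one_{B_{R+1}}(x)$. For $|z|\ge\ell$ we have
$|\Theta_f(x;z)|\le C\|f\|_{C^2}(\one_{B_R}(x)+\one_{|z|\ge|x|-R})$.

(ii) With $p:=f(x)$ and $q:=f(x+z)$, the difference of the two sides at $x$ is
$$
\beta''(p)\,\langle a_t(x)\nabla f(x),\nabla f(x)\rangle
+\int_{\R^d}\big[\beta(q)-\beta(p)-\beta'(p)(q-p)\big]\nu_{t,x}(\dif z)\ge0 .
$$

(iii) The derivatives of $\chi_R$ vanish unless $R\le|y|\le2R$. Hence
$\nabla\chi_R(y)=c_R(y)\,y$ for a scalar function $c_R$, and
$$
|c_R(y)|+|\nabla^2\chi_R(y)|\le C(1+|y|)^{-2}.
$$
Put $\rho:=1+|x|$. By the definition of $\hat b$,
\begin{align*}
\sL_t\chi_R(x)&=\tr\big(a_t(x)\nabla^2\chi_R(x)\big)
+c_R(x)\langle x,\hat b_t(x)\rangle\\
&\quad+\int_{\R^d}\big[\chi_R(x+z)-\chi_R(x)
-\one_{|z|\le\rho}\,z\cdot\nabla\chi_R(x)\big]\nu_{t,x}(\dif z).
\end{align*}
If $|z|\le\rho/2$, then $1+|y|\ge\rho/2$ on the segment from $x$ to $x+z$, so the
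integrand is at most $C|z|^2/\rho^2$ in modulus. If $|z|>\rho/2$, it is at most
$1+\rho|\nabla\chi_R(x)|\le C$. Therefore $|\sL_t\chi_R|\le C\Psi_t$ for all $R\ge1$.
Moreover, for $R\ge|x|+1$ we have
$|\sL_t\chi_R(x)|\le\nu_{t,x}(B^c_{R-|x|})$, which tends to $0$ as $R\to\infty$. Now
use \eqref{Int} and dominated convergence.
\end{proof}

For $s\ge0$, let $\cS_s$ be the set of Borel families $\eta=(\eta_t)_{t\ge s}$ of
measures such that $0\le\eta_t\le\mu_t$ and
\begin{equation}\label{Sol}
\eta_t(f)=\eta_s(f)+\int_s^t\eta_r(\sL_rf)\,\dif r,\qquad t\ge s,\ f\in C_c^2(\R^d).
\end{equation}
Thus $\mu\in\cS_0$, and an element of $\cS_s$ restricts to an element of $\cS_{s'}$ for
$s'\ge s$. Every $\eta\in\cS_s$ satisfies
\begin{equation}\label{Equi}
|\eta_{t'}(f)-\eta_t(f)|\le V_f(t,t'),\qquad s\le t\le t'.
\end{equation}
Taking $f=\chi_R$ and using Lemma \ref{Basic}(iii), we see that the mass
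$\eta_t(\R^d)$ does not depend on $t$.

The following lemma is the heart of the proof.

\begin{lemma}[Splitting]\label{Split}
Let $\eta\in\cS_s$ and let $\Pi$ be a finite Borel partition of $\R^d$. There are
$\eta^A\in\cS_s$, $A\in\Pi$, such that
$$
\eta^A_s=\one_A\eta_s\qquad\text{and}\qquad\sum_{A\in\Pi}\eta^A_t=\eta_t
\quad\text{for all }t\ge s.
$$
\end{lemma}

\begin{proof}
It is enough to find, for one Borel set $A$, some $\eta'\in\cS_s$ with $\eta'\le\eta$
and $\eta'_s=\one_A\eta_s$. Then $\eta-\eta'\in\cS_s$, so we can remove the cells one
at a time and assign the remainder to the last cell.

Let $\bar\eta:=\eta_t(\dif x)\dif t$ on $[s,\infty)\times\R^d$. Let $\cT$ be the space
of compactly supported functions $\varphi$ on this set whose derivatives
$\nabla_x^j\partial_t^i\varphi$, for $i\le1$ and $j\le2$, exist and are continuous. For
$\varphi\in\cT$ put
$$
\sK\varphi:=-(\partial_t+\sL_t)\varphi .
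$$
By Lemma \ref{Basic}(i), $\sK\varphi\in L^1(\bar\eta)$.

\medskip
\noindent\emph{Step 1: an inequality.} Apply \eqref{Sol} at time $t$ to
$f=\partial_t\varphi_t$ and integrate over $t\ge s$. Since
$\int_r^\infty\partial_t\varphi_t\,\dif t=-\varphi_r$, Fubini's theorem, justified by
Lemma \ref{Basic}(i), gives
\begin{equation}\label{ST}
\eta_s(\varphi_s)=\int\sK\varphi\,\dif\bar\eta,\qquad\varphi\in\cT.
\end{equation}
Let $\beta(r):=\frac12\big(r+\sqrt{r^2+\varepsilon^2}-\varepsilon\big)$ with
$\varepsilon>0$. This function is smooth and convex, $\beta(0)=0$ and
$0\le\beta'\le1$. So $\beta\circ\varphi\in\cT$, and by Lemma \ref{Basic}(ii),
$$
\sK(\beta\circ\varphi)\le\beta'(\varphi)\,\sK\varphi\le(\sK\varphi)^+ .
$$
Apply \eqref{ST} to $\beta\circ\varphi$ and let $\varepsilon\to0$. Since
$\beta(r)\to r^+$ uniformly,
\begin{equation}\label{Kato}
\eta_s(\one_A\varphi_s)\le\eta_s(\varphi_s^+)\le\int(\sK\varphi)^+\,\dif\bar\eta,
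\qquad\varphi\in\cT.
\end{equation}

\medskip
\noindent\emph{Step 2: duality.} By \eqref{Kato}, applied to $\pm\varphi$, the map
$\sK\varphi\mapsto\eta_s(\one_A\varphi_s)$ is a well-defined linear functional on the
subspace $\sK\cT$ of $L^1(\bar\eta)$. It is dominated by the sublinear functional
$h\mapsto\int h^+\dif\bar\eta$. The Hahn--Banach theorem extends it to $L^1(\bar\eta)$
with the same bound. The extension is continuous, so it is given by some
$u\in L^\infty(\bar\eta)$, and the bound forces $0\le u\le1$. Thus
\begin{equation}\label{Dual}
\eta_s(\one_A\varphi_s)=\int u\,\sK\varphi\,\dif\bar\eta,\qquad\varphi\in\cT.
\end{equation}

\medskip
\noindent\emph{Step 3: a version of $u_t\eta_t$ defined for every $t$.} For
$f\in C_c^2(\R^d)$ and $t\ge s$ set
\begin{equation}\label{Vers}
\eta'_t(f):=\eta_s(\one_Af)+\int_s^t\eta_r(u_r\sL_rf)\,\dif r .
\end{equation}
Take $\varphi=\theta(t)f(x)$ in \eqref{Dual}, with $\theta\in C_c^1([s,\infty))$, and
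integrate by parts in $t$. This gives
$$
\int_s^\infty\theta'(t)\big[\eta'_t(f)-\eta_t(u_tf)\big]\dif t=0 .
$$
Here $\theta'$ is an arbitrary element of $C_c([s,\infty))$, so
$\eta'_t(f)=\eta_t(u_tf)$ for a.e.\ $t$. If $f\ge0$, it follows that
$0\le\eta'_t(f)\le\eta_t(f)$ for a.e.\ $t$, and then for every $t$ by continuity. By
the Riesz theorem, $\eta'_t$ is a measure with $0\le\eta'_t\le\eta_t$. Letting $f$ run
through a countable measure-determining family, we get $\eta'_t=u_t\eta_t$ for a.e.\
$t$. Hence \eqref{Vers} says that $\eta'\in\cS_s$ and $\eta'_s=\one_A\eta_s$.
\end{proof}

\section{Proof of Theorem \ref{Main}: Construction of the process}\label{S3}

Let $\T_n:=\{k2^{-n}:0\le k\le n2^n\}$, and let $\T:=\bigcup_n\T_n$ be the set of
dyadic times. Let $\Pi_n$ be the partition of $\R^d$ into the half-open dyadic cubes of
side $2^{-n}$ in $[-n,n)^d$ and the complement of $[-n,n)^d$. We work on the Polish
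space $\Omega:=(\R^d)^{\T}$, with coordinates $\xi_t$. For $s\in\T$ put
$$
\cG^n_s:=\sigma\big(\{\xi_r\in A\}:r\in\T_n,\ r\le s,\ A\in\Pi_n\big),\qquad
\cG_s:=\bigcup_n\cG_s^n .
$$
The finite $\sigma$-fields $\cG^n_s$ increase with $n$, and the algebra $\cG_s$
generates $\cF_s:=\sigma(\xi_r:r\in\T,\ r\le s)$.

\subsection{Repeated splitting}

\begin{lemma}\label{Tree}
For each $n$ there is a probability measure $\Q_n$ on $\Omega$ with the following
properties.
\begin{enumerate}[\rm(i)]
\item $\Q_n(\xi_t\in\cdot)=\mu_t$ for all $t\in\T$.
\item For $s\in\T_n$ and $G\in\cG^n_s$ there is $\eta\in\cS_s$ such that
$\Q_n(G,\ \xi_t\in\cdot)=\eta_t$ for all $t\in\T$ with $t\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $\T_n$ as $0=t_1<\dots<t_N$ and put $t_{N+1}:=\infty$. To each word
$w=(A_1,\dots,A_k)$ with letters in $\Pi_n$ and length $|w|=k\le N$ we attach a
solution $\mu^w\in\cS_{t_k}$. Start from $\mu^\emptyset:=\mu$. Given $\mu^w$ with
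$|w|=k-1$, let $\mu^{wA}$, $A\in\Pi_n$, be the pieces obtained by applying Lemma
\ref{Split} to $\mu^w$ at time $t_k$. Then $\mu^w_{t_k}$ is concentrated on the last
letter of $w$ when $|w|=k$. Writing $w\succeq v$ when $w$ begins with $v$, we also have
\begin{equation}\label{Sum}
\mu^v_t=\sum_{w\succeq v,\ |w|=k}\mu^w_t,\qquad |v|\le k\le N,\ t\ge t_k .
\end{equation}

Let $m_w$ be the mass of $\mu^w$, which is constant in time. Draw a word $W$ of length
$N$ with probabilities $m_w$, and let $W^k$ consist of its first $k$ letters. By
\eqref{Sum}, $W^k=w$ with probability $m_w$. Given $W$, draw the $\xi_t$, $t\in\T$,
independently, with
$$
\xi_t\sim\mu_t^{W^k}/m_{W^k}\qquad\text{for }t_k\le t<t_{k+1}.
$$
Let $\Q_n$ be the law of $\xi$.

Almost surely $\xi_{t_k}$ lies in the $k$-th letter of $W$. So for
$v=(A_1,\dots,A_j)$, the event $G_v:=\{\xi_{t_1}\in A_1,\dots,\xi_{t_j}\in A_j\}$
coincides a.s.\ with $\{W^j=v\}$. For $k\ge j$ and $t\in\T\cap[t_k,t_{k+1})$,
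\eqref{Sum} now gives
$$
\Q_n(G_v,\ \xi_t\in\cdot)=\sum_{w\succeq v,\ |w|=k}\mu_t^w=\mu_t^v .
$$
The empty word yields (i). Each $G\in\cG^n_{t_j}$ is a disjoint union of events $G_v$
with $|v|=j$. The sum of the corresponding $\mu^v$ lies below $\mu$ by \eqref{Sum}, and
is the solution required in (ii).
\end{proof}

The $\Q_n$ have the same one-dimensional marginals, so they are tight on the countable
product $\Omega$. Passing to a subsequence, we assume that $\Q_n\to\Q$ weakly. Then
$\Q$ also has marginals $\mu_t$. We write $\E_n$ and $\E$ for the expectations under
$\Q_n$ and $\Q$.

If $h_i$ and $\tilde h_i$ are Borel functions bounded by $1$ and $r_i\in\T$, then under
each of these measures the expectations of $\prod_{i\le k}h_i(\xi_{r_i})$ and
$\prod_{i\le k}\tilde h_i(\xi_{r_i})$ differ by at most
$\sum_i\mu_{r_i}(|h_i-\tilde h_i|)$. This can be made arbitrarily small with continuous
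$\tilde h_i$. So the expectations of such products converge even when the factors are
only Borel. In particular, for $s,t\in\T$ and $f\in C_c^2(\R^d)$,
\begin{equation}\label{Conv}
\E_n[\one_Gf(\xi_t)]\to\E[\one_Gf(\xi_t)],\qquad G\in\cG_s .
\end{equation}
Together with Lemma \ref{Tree}(ii) and \eqref{Equi}, this gives
\begin{equation}\label{Quasi}
\big|\E\big[\one_G\big(f(\xi_t)-f(\xi_s)\big)\big]\big|\le V_f(s,t),
\qquad s\le t\text{ in }\T,
\end{equation}
first for $G\in\cG_s$, and then for all $G\in\cF_s$ by the monotone class theorem.

\subsection{Path regularity}

\begin{lemma}\label{Paths}
$\Q$-almost surely, the limit $Y_t:=\lim_{r\in\T,\,r\downarrow t}\xi_r$ exists in
$\R^d$ for every $t\ge0$, and $Y$ is c\`adl\`ag. The law of $Y_t$ is $\mu_t$.
\end{lemma}

\begin{proof}
Let $0=r_0<\dots<r_m\le T$ be points of $\T$ and let $G_i\in\cF_{r_i}$. By
\eqref{Quasi},
\begin{equation}\label{Gain}
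|\E S|\le V_f(0,T),\qquad\text{where }
S:=\sum_{i<m}\one_{G_i}\big(f(\xi_{r_{i+1}})-f(\xi_{r_i})\big).
\end{equation}
We use this twice.

First take $f=\chi_R$ and $G_i=\{\max_{j\le i}|\xi_{r_j}|<2R\}$. Then
$S=\chi_R(\xi_\tau)-\chi_R(\xi_0)$, where $\tau$ is the first $r_i$ with
$|\xi_{r_i}|\ge2R$, or $r_m$ if there is none. Hence
$$
\Q\Big(\max_i|\xi_{r_i}|\ge2R\Big)\le1-\E\chi_R(\xi_\tau)
\le1-\mu_0(\chi_R)+V_{\chi_R}(0,T).
$$
The right side does not depend on the $r_i$, and tends to $0$ as $R\to\infty$ by Lemma
\ref{Basic}(iii). So $\xi$ is a.s.\ bounded on $\T\cap[0,T]$.

Next let $f\in C_c^2(\R^d)$ and $p<q$. Let $U$ be the number of upcrossings of $[p,q]$
by the sequence $f(\xi_{r_i})$, and let $G_i$ be the event that an upcrossing is in
progress at time $r_i$. Then $S\ge(q-p)U-2\|f\|_\infty$, so that
$$
(q-p)\,\E U\le V_f(0,T)+2\|f\|_\infty .
$$
By monotone convergence, $f(\xi)$ makes a.s.\ finitely many upcrossings of $[p,q]$
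along $\T\cap[0,T]$.

Apply this with $f(x)=x_j\chi_R(x)$, for all $j\le d$, all $R,T\in\N$ and all rational
$p<q$. Together with the local boundedness of $\xi$, it shows that a.s.\ $\xi$ has
finite one-sided limits along $\T$ at every time. Its right limits then form a
c\`adl\`ag path. Finally, $Y_t$ has law $\lim_{r\downarrow t}\mu_r=\mu_t$.
\end{proof}

On the exceptional null set we put $Y\equiv0$.

\subsection{Limits}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\PP$ be the law of $Y$ on $\D$. By Lemma \ref{Paths} its marginals are the
$\mu_t$, so only the martingale property remains. Fix $f\in C_c^2(\R^d)$ and write
$M_t:=M^f_t(Y)$. Since $\E\int_0^T|\sL_rf(Y_r)|\dif r=V_f(0,T)<\infty$, the process $M$
is integrable and right-continuous in $L^1(\Q)$.

Let $s\in\T$ and $G\in\cG_s$. For large $n$, let $\eta^n\in\cS_s$ be the solution
attached to $G$ by Lemma \ref{Tree}(ii). For real $t\ge s$ put
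$\eta_t:=\Q(G,\ Y_t\in\cdot)$. If $h\in C_c^2(\R^d)$ and $t<r\in\T$, then by
\eqref{Equi},
$$
|\eta^n_t(h)-\eta_t(h)|\le V_h(t,r)
+\big|\E_n[\one_Gh(\xi_r)]-\E[\one_Gh(\xi_r)]\big|+\E|h(\xi_r)-h(Y_t)| .
$$
Let $n\to\infty$, using \eqref{Conv}, and then $r\downarrow t$. We obtain
$\eta^n_t(h)\to\eta_t(h)$. All these measures lie below $\mu_t$, and $C_c^2(\R^d)$ is
dense in $L^1(\mu_t)$, so the convergence holds for every $h\in L^1(\mu_t)$. In
particular $\eta^n_r(\sL_rf)\to\eta_r(\sL_rf)$ for a.e.\ $r\ge s$, with the integrable
majorant $\mu_r(|\sL_rf|)$. Hence \eqref{Sol} passes from $\eta^n$ to $\eta$. By
Fubini's theorem, this means that
\begin{equation}\label{Mart}
\E[\one_G(M_t-M_s)]=0,\qquad t\ge s .
\end{equation}
By the monotone class theorem, \eqref{Mart} holds for all $G\in\cF_s$.

Finally, let $0\le s<t$ be real and let $B\in\cB_s$. For every $r\in\T\cap(s,t)$, the
event $\{Y\in B\}$ belongs to $\cF_r$ up to a null set. So
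$\E[\one_B(Y)(M_t-M_r)]=0$ by \eqref{Mart}. Letting $r\downarrow s$ shows that $M^f$ is
a $\cB_t$-martingale under $\PP$.
\end{proof}

\section{Proof of Proposition \ref{Counter}}\label{S4}

The obstruction is explosion, as for the diffusions mentioned in the introduction of
\cite{BRS}. Let $d=3$ and $q(x):=(1+|x|)^4$, and let $e$ run over the six unit vectors
of $\Z^3$. Take $a=0$, $b=0$ and $\nu_{t,x}:=q(x)\sum_e\delta_e$. This kernel is
symmetric, and $g=\hbar^{\rm sym}=0$ because all jumps have size $1$. We have
$$
\sL f=q\,\Delta_{\Z}f,\qquad\text{where }
\Delta_\Z f(x):=\sum_e\big(f(x+e)-f(x)\big).
$$
Since $\sum_{x\in\Z^3}1/q(x)<\infty$, we can define a probability measure
$$
\mu:=c\sum_{x\in\Z^3}q(x)^{-1}\delta_x .
$$
Each $w_R$ is bounded, and $\mu(\sL f)=c\sum_{x\in\Z^3}\Delta_\Z f(x)=0$ for
$f\in C_c^2(\R^3)$. So $\mu_t\equiv\mu$ is a weak solution.

The simple random walk on $\Z^3$ is transient. Hence $-\Delta_\Z$ has a bounded
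non-negative Green function $G(x,y)$. The function $v(x):=\sum_yG(x,y)/q(y)$ on $\Z^3$
satisfies $0\le v\le K$ for some finite $K$, and $q\,\Delta_\Z v=-1$.

Suppose that $\PP$ is a martingale solution with marginals $\mu$. By right-continuity,
its paths stay in $\Z^3$ almost surely. Let $\tau_R:=\inf\{t:|X_t|>R\}$, and choose
$f\in C_c^2(\R^3)$ with $0\le f\le K$ and $f=v$ on $\Z^3\cap B_{R+2}$. Then
$\sL f(X_r)=-1$ for $r<\tau_R$, and optional stopping gives
$$
\E^{\PP}[t\wedge\tau_R]=\E^{\PP}\big[f(X_0)-f(X_{t\wedge\tau_R})\big]\le K .
$$
C\`adl\`ag paths are locally bounded, so $\tau_R\to\infty$ as $R\to\infty$. It follows
that $t\le K$ for every $t$, which is absurd. \qed

\end{document}
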